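\documentclass[12pt,reqno]{amsart}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Sharp forms of Hardy's convexity theorem]
{\bf Sharp forms of Hardy's convexity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $0<p<\infty$ we find the best lower bound for the second derivative in
Hardy's convexity theorem on an annulus. It follows that the $L^p$ means of all
analytic functions on an annulus are convex in the radius if and only if $p\le4$.
We reduce the three-circles problem for $L^p$ means to functions with at most one
zero, and we find its best constant for $p\le2$ and for $p=4$. We also show that
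monomials decide the logarithmic convexity of area integral means for all radial
weights if and only if $p\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk and let $\A$ be an annulus $R_1<|z|<R_2$, where
$0\le R_1<R_2\le\infty$. If $f\not\equiv0$ is analytic in $\A$ and $0<p<\infty$, put
$$M_p(f,r)=\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta,\qquad R_1<r<R_2.$$
No $p$th root is taken. Hardy's convexity theorem \cite{H,D} says that $M_p(f,r)$
is logarithmically convex. In this paper that always means that its logarithm is a
convex function of $\log r$.

Xiao and Zhu \cite{XZ} asked whether the theorem survives when circles are replaced
by disks carrying the weight $(1-|z|^2)^\alpha$. For $p=2$, Wang and Zhu \cite{WZ}
reduced the question to monomials and found the exact range $-3\le\alpha\le0$.
Wang, Xiao and Zhu \cite{WXZ} then obtained the range $-2\le\alpha\le0$ for all $p$
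and asked how the answer depends on $p$. Other weights and regions are considered
in \cite{CWZ,WX,WY}.

The argument in \cite{WXZ} cannot detect $p$, because it uses only the monotonicity
and logarithmic convexity of $M_p(f,r)$. These properties allow every power $r^s$
with $s>0$, whereas an analytic function can produce only the powers $r^{kp}$ with
$k\in\Z$. The underlying question is therefore how much stronger Hardy's theorem
can be made. To state the answer, we write throughout
$$\lambda=\frac p2,\qquad m(t)=M_p(f,e^{t/2}),\qquad y(t)=\frac{m'(t)}{m(t)},$$
so that Hardy's theorem reads $y'\ge0$. We also put
$$\Psi(d)=\begin{cases}d(1-d),&0\le d\le1/2,\\ 1/4,&d\ge1/2,\end{cases}
\qquad\Psi_p(y)=\Psi\bigl(\dist(y,\lambda\Z)\bigr).$$

\begin{thm}\label{local}
Let $0<p<\infty$ and let $f$ be analytic in $\A$. On every circle free of zeros of $f$,
\begin{equation}\label{main}
y'\ge\Psi_p(y).
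\end{equation}
This is best possible for every $p$ and every value of $y$: given such a circle and
$y_0\in\R$, there are Laurent polynomials without zeros on it for which $(y,y')$ is
arbitrarily close to $(y_0,\Psi_p(y_0))$.
\end{thm}

For the maximum modulus, Hayman \cite{Ha} showed that the corresponding second
derivative cannot remain small for a transcendental entire function.

In 1949 Beckenbach, Gustin and Shniad \cite{BGS} raised the problem of finding the
$p$ for which the mean $M_p(f,r)^{1/p}$ is convex in $r$ itself for all $f$ analytic
in $\D$. They obtained the exponents $p=2/k$, $k=1,2,\dots$, and showed that large
exponents fail. Shniad \cite{S} added $p=4$. The convexity of $M_p(f,r)$ in $r^2$
for $p\ge2$ in the disk appears in \cite{M}. On an annulus we can settle all
questions of this type.

\begin{thm}\label{power}
Let $p,q,s>0$. The function $M_p(f,r)^{q/p}$ is convex in $r^s$ for every $f$
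analytic in $\A$ if and only if
\begin{equation}\label{range}
s\le\min\bigl(2,\ q,\ 2\sqrt{q/p}\,\bigr).
\end{equation}
In particular, $M_p(f,r)^{1/p}$ is always convex in $r$ if and only if $p\le4$.
For functions analytic in $\D$, condition \eqref{range} is sufficient, and it is
also necessary when $pq\le4$ or $q\ge p$, hence for all $q$ when $p\le2$.
\end{thm}

We next consider three fixed circles of radii $0<r_1<r_2<r_3$. Let
$\Omega=\{r_1<|z|<r_3\}$. The sharp form of Hadamard's three-circles theorem is due
to Teichm\"uller \cite{T} and Heins \cite{He}, and its extremal functions have at
most one zero in $\Omega$; see also \cite{R}. The same reduction is possible for all
integral means at once.

\begin{thm}\label{symm}
Let $f\not\equiv0$ be analytic on $\overline\Omega$. There is an
$F\in H^\infty(\Omega)$ with at most one zero in $\Omega$ such that $|F|$ is the
symmetric decreasing rearrangement of $|f|$ on each boundary circle, and
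$$M_p(f,r)\le M_p(F,r),\qquad r_1<r<r_3,\quad 0<p<\infty.$$
\end{thm}

Fix $w_1,w_3>0$, and let $C_p$ be the least constant such that
\begin{equation}\label{three}
M_p(f,r_2)\le C_p\bigl[w_1M_p(f,r_1)+w_3M_p(f,r_3)\bigr],\qquad f\in H^\infty(\Omega).
\end{equation}
Put
$$\chi(s)=\frac{r_2^s}{w_1r_1^s+w_3r_3^s}.$$
Hardy's theorem gives $C_p\le\max_{s\in\R}\chi(s)$. For $p=2$ the exact value comes
from Parseval's identity; see \cite{OS} for related problems.

\begin{thm}\label{const}
\begin{enumerate}
\item[(a)] If $0<p\le2$, then $C_p=\max_{k\in\Z}\chi(kp)$.
\item[(b)] If $p>2$, then $z^k$ is extremal in \eqref{three} if and only if
$\chi(kp)\ge\chi(kp-2)$ and $\chi(kp)\ge\chi(kp+2)$. For suitable $w_1,w_3$ no
monomial is extremal.
\item[(c)] If $p=4$ and no monomial is extremal, then $\chi(2k)$, $k\in\Z$, is
largest at a single odd integer $n$, and $C_4$ is the unique number $C$ between
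$\max\chi(2n\pm2)$ and $\chi(2n)$ for which
$$\min_{r_1^2<x<r_3^2}\ \sum_{k\in\Z}
\frac{x^{k-n}}{C\,(w_1r_1^{2k}+w_3r_3^{2k})-r_2^{2k}}=0.$$
\end{enumerate}
\end{thm}

Finally we return to area integral means. Let $0\le c<R\le\infty$, and let $\omega$
be a positive $C^1$ function on $(c,R)$ with $r\omega(r)$ integrable near $c$. For
$f$ analytic in the disk $|z|<R$ put
$$M_{p,\omega}(f,r)=\frac{\displaystyle\int_{c<|z|<r}|f(z)|^p\,\omega(|z|)\,dA(z)}
{\displaystyle\int_{c<|z|<r}\omega(|z|)\,dA(z)},\qquad c<r<R,$$
where $dA$ is area measure. Our last result shows exactly how far the reduction to
monomials used in \cite{WZ} extends beyond $p=2$.

\begin{thm}\label{area}
\begin{enumerate}
\item[(a)] Let $0<p\le2$. Then $M_{p,\omega}(f,r)$ is logarithmically convex for
every $f$ if and only if this is so for $f=z,z^2,z^3,\dots$.
\item[(b)] $M_{p,\omega}(f,r)$ is logarithmically convex for every $f$ and every $p$
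if and only if this is so for $f=z$ and every $p$.
\item[(c)] For each $p>2$ there is a weight on $\D$ for which the equivalence in
{\rm(a)} is false.
\end{enumerate}
When the conditions in {\rm(a)} or {\rm(b)} hold, the convexity is strict unless $f$
is a constant multiple of a monomial.
\end{thm}

Some questions remain unanswered. In the disk, the threshold $p=4$ of
Theorem~\ref{power} is not the true one: we prove in the last section that
convexity in $r$ holds for $p\le4.05$ and fails for $p\ge5.57$, but we do not settle
the exponents in between. We have no closed formula for $C_p$ when $p>2$, $p\ne4$,
and no monomial is extremal. Nor do we characterize the admissible weights $\omega$
for a fixed $p>2$.

\section{Preliminaries}

The average of a function over $0\le\theta\le2\pi$ is denoted by $\av{\cdot}$. We
use the Hardy--Stein identity \cite{St} in the form
$$\Delta|f|^p=p^2|f|^{p-2}|f'|^2,$$
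which holds in the sense of distributions and has a locally integrable right side.
It shows that $m$ is of class $C^1$, and that $m'>0$ when $f$ is nonconstant and
analytic in a disk centered at $0$. Moreover, $m$ is smooth outside the discrete set
of $t$ for which $f$ has a zero on $|z|=e^{t/2}$. Thus each convexity statement below
needs to be checked only on circles free of zeros.

\begin{lem}\label{formula}
Suppose $f$ has no zeros on $|z|=e^{t/2}$ and has winding number $n$ there. Write
$f(e^{t/2+i\theta})^\lambda=\rho(\theta)e^{i\phi(\theta)}$ with smooth $\rho>0$ and
smooth real $\phi$. Then $\av{\phi'}=\lambda n$, and
\begin{equation}\label{forms}
m=\av{\rho^2},\qquad my=\av{\rho^2\phi'},\qquad
my'=\av{\rho'^2+\rho^2(\phi'-y)^2}.
\end{equation}
\end{lem}

\begin{proof}
The function $g(\zeta)=f(e^\zeta)^\lambda$ is analytic in a strip around the line
$\re\zeta=t/2$, and $|g|$ has period $2\pi i$. Hence
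$$m'=\av{\re(g'\bar g)},\qquad m''=\tfrac14\av{\Delta|g|^2}=\av{|g'|^2}.$$
On that line $g'=(\rho\phi'-i\rho')e^{i\phi}$. Since $my'=m''-my^2$, the formulas follow.
\end{proof}

The second case of the next lemma can also be derived from an inequality of Exner,
Harrell and Loss \cite{EHL}; compare \cite{DELL}. We give a direct proof.

\begin{lem}\label{ring}
Let $\rho>0$ and $\phi$ be smooth real functions, with $\rho$ and $\phi'$ of period
$2\pi$ and $\av{\rho^2}=1$. Put $y=\av{\rho^2\phi'}$ and $d=|y-\av{\phi'}|$. Then
$$V:=\av{\rho'^2+\rho^2(\phi'-y)^2}\ge\Psi(d).$$
\end{lem}

\begin{proof}
Suppose first that $d\le1/2$. The function $\rho e^{i(\phi-\av{\phi'}\theta)}$ has
period $2\pi$. Its Fourier coefficients $c_j$ satisfy $\sum|c_j|^2=1$ and
$\sum j|c_j|^2=y-\av{\phi'}$. Since $j^2\ge|j|$, we get
$$V=\sum j^2|c_j|^2-d^2\ge d-d^2.$$

If $d>1/2$, let $u=\rho\exp\bigl(i(\phi-y\theta)/(2d)\bigr)$. Then
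$u(\theta+2\pi)=-u(\theta)$, so all frequencies of $u$ lie in $\Z+\frac12$. Therefore
$$\frac14\le\av{|u'|^2}=\av{\rho'^2+\frac{\rho^2(\phi'-y)^2}{4d^2}}\le V.\qedhere$$
\end{proof}

As $\Psi$ is nondecreasing, Lemmas~\ref{formula} and \ref{ring} prove inequality
\eqref{main}. We now integrate it. A \emph{grid} is a locally finite subset of $\R$
that contains $\lambda\Z$ and whose consecutive points are at distance at most $1$.
Note that $\lambda\Z$ is itself a grid exactly when $p\le2$.

\begin{lem}\label{compare}
Let $E$ be a grid and let $t_1\le t_2$ lie in the domain of $m$. There are
consecutive points $a<b$ of $E$ and constants $A,B\ge0$ such that
$\ell(t)=Ae^{at}+Be^{bt}$ has the following properties.
\begin{enumerate}
\item[(i)] $\ell=m$ at $t_1$ and $t_2$, and also $\ell'(t_1)=m'(t_1)$ if $t_1=t_2$.
\item[(ii)] $m\le\ell$ on $[t_1,t_2]$, and $m\ge\ell$ outside this interval.
\end{enumerate}
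If $f$ is analytic in a disk centered at $0$, then we may take $a\ge0$.
\end{lem}

\begin{proof}
Let $a<b$ be any consecutive points of $E$. If $a<y<b$, then $d=\min(y-a,b-y)$ is at
most $1/2$ and at most $\dist(y,\lambda\Z)$. Hence
$$(y-a)(b-y)\le d(1-d)\le\Psi_p(y)\le y'.$$
The inequality $(y-a)(b-y)\le y'$ is trivial for other values of $y$. Thus
$$m''-(a+b)m'+abm=m\bigl[y'-(y-a)(b-y)\bigr]\ge0,$$
which says that $N=e^{-at}m$ is a convex function of $X=e^{(b-a)t}$.

Let $\sigma$ be the slope of the chord of $\log m$ over $[t_1,t_2]$, or
$\sigma=y(t_1)$ if $t_1=t_2$. Choose $a$ and $b$ with $a\le\sigma<b$, and let $A+BX$
be the corresponding chord or tangent of $N$. Then (i) and (ii) hold. The condition
$\sigma\ge a$ gives $B\ge0$, and $\sigma\le b$ gives $A\ge0$. In a disk $\sigma\ge0$,
so $a\ge0$ because $0\in E$.
\end{proof}

The proof of Theorem~\ref{symm} follows the symmetrization method of Baernstein
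\cite{B}. A function on the circle is \emph{symmetric decreasing} if it is even and
nonincreasing on $[0,\pi]$, and $u^\#$ is the symmetric decreasing rearrangement of
$u$. We need three standard facts about real integrable functions; see \cite{B,BT}.
\begin{enumerate}
\item[(R1)] The convolution of two symmetric decreasing functions is symmetric decreasing.
\item[(R2)] If $K\ge0$ is symmetric decreasing and $|E|=2\gamma$, then
$\int_EK*u\le\int_{-\gamma}^\gamma K*u^\#$.
\item[(R3)] Suppose $v$ is symmetric decreasing and $\int_Eu\le\int_{-\gamma}^\gamma v$
whenever $0<|E|=2\gamma<2\pi$. Then $\av{\Phi(u)}\le\av{\Phi(v)}$ for every
nondecreasing convex $\Phi$.
\end{enumerate}

Let $G(z,\zeta)>0$ be the Green function of $\Omega$, with singularity
$-\log|z-\zeta|$. Suppose $z$ and $\zeta$ lie on the same side of a line through $0$,
and $z^*$ is the reflection of $z$ in that line. The maximum principle in the half
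annulus gives $G(z,\zeta)\ge G(z^*,\zeta)$. Hence $\theta\mapsto G(re^{i\theta},x)$ is
symmetric decreasing for $r_1<x<r_3$. Taking normal derivatives, we see that the
same is true of the Poisson kernels $K_1^r$ and $K_3^r$, which carry data on the two
boundary circles to the circle $|z|=r$ by convolution. Put
$$\tau(\zeta)=\frac{\log(|\zeta|/r_1)}{\log(r_3/r_1)}.$$

\begin{lem}\label{green}
Fix $r_1<r<r_3$ and $0<\gamma<\pi$. Define a function $\Gamma$ of period $1$ by
$\Gamma(0)=0$ and
$$\Gamma(\tau(x))=\int_{-\gamma}^\gamma G(re^{i\theta},-x)\,d\theta,\qquad r_1<x<r_3.$$
Then $\Gamma(\tau_1+\tau_2)\le\Gamma(\tau_1)+\Gamma(\tau_2)$ for all real $\tau_1,\tau_2$.
\end{lem}

\begin{proof}
The function $v(\zeta)=\int_{-\gamma}^\gamma G(re^{i\theta},\zeta)\,d\theta$ is
harmonic near the segment $(-r_3,-r_1)$. By (R1), it takes its minimum over each
circle on that segment, so its second derivative in $\arg\zeta$ is nonnegative there.
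Laplace's equation now shows that $v$ is concave in $\log|\zeta|$ along the segment.

Thus $\Gamma$ is concave on $[0,1]$ and vanishes at both ends. This gives the
inequality for $\tau_1,\tau_2\in[0,1]$ with $\tau_1+\tau_2\le1$. If $\tau_1+\tau_2>1$,
apply the same argument to $\Gamma(1-\cdot)$ and the numbers $1-\tau_1$, $1-\tau_2$.
\end{proof}

\section{Proof of Main Results}

\begin{proof}[Proof of Theorem~\ref{local}]
Only the sharpness remains to be shown, and we may work on the unit circle. Suppose
$\rho>0$ and $\phi$ are smooth, $\rho$ and $\phi'$ are periodic, and
$\av{\phi'}\in\lambda\Z$. Then $\rho^{1/\lambda}e^{i\phi/\lambda}$ is a smooth function
on the circle without zeros, and it is a $C^1$ limit of Laurent polynomials. The
expressions in \eqref{forms} are continuous under this approximation. So it suffices
to find suitable $\rho$ and $\phi$.

Let $d=\dist(y_0,\lambda\Z)$. If $d<1/2$, write $y_0=\lambda n\pm d$ and take
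$$\rho e^{i\phi}=e^{i\lambda n\theta}\bigl(\sqrt{1-d}+\sqrt d\,e^{\pm i\theta}\bigr).$$
Then $y=y_0$ and $y'=d(1-d)$.

If $d\ge1/2$, choose a smooth $\rho_0\ge0$ with compact support in $(0,2\pi)$ such that
$\av{\rho_0^2}=1$ and $\av{\rho_0'^2}$ is close to $1/4$. This is done by
approximating $\sqrt2\sin(\theta/2)$ in the Sobolev norm. Since $\rho_0$ vanishes on an
arc, we can choose a smooth periodic $\phi$ with $\phi'=y_0$ on the support of
$\rho_0$. Take $\rho=\rho_0+\varepsilon$. As $\varepsilon\to0^+$, we get $y\to y_0$ and
$y'\to\av{\rho_0'^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{power}]
Put $\kappa=q/p$ and $\beta=s/2$. The function $m^\kappa$ is convex in $e^{\beta t}$ if
and only if $(m^\kappa)''\ge\beta(m^\kappa)'$, that is,
\begin{equation}\label{crit}
y'\ge y(\beta-\kappa y).
\end{equation}
By Theorem~\ref{local}, this holds for all $f$ analytic in $\A$ if and only if
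\begin{equation}\label{parab}
y(\beta-\kappa y)\le\Psi_p(y),\qquad y\in\R.
\end{equation}
Letting $y\to0^+$, then $y=\lambda$, and then $y=\beta/(2\kappa)$, we obtain
$$\beta\le1,\qquad\beta\le\kappa\lambda,\qquad\beta^2\le\kappa.$$
These three conditions are \eqref{range}.

Conversely, assume them. In \eqref{parab} we need only consider $0<y<\beta/\kappa$.
Put $d=\min(y,\beta/\kappa-y)$. Then $d\le\dist(y,\lambda\Z)$, since
$\beta/\kappa\le\lambda$, and
$$y(\beta-\kappa y)=d(\beta-\kappa d)\le\frac{\beta^2}{4\kappa}\le\frac14.$$
Also $\beta-\kappa d\le1-d$ for $0\le d\le1/2$. Indeed, this holds at $d=0$, and it holds
at $d=1/2$ because $2\beta\le2\sqrt\kappa\le1+\kappa$. Hence
$y(\beta-\kappa y)\le\Psi(d)\le\Psi_p(y)$.

In the disk, the function $z$ shows that $s\le q$ is necessary. The function
$(1+z)^{2/p}$, for which $M_p=1+r^2$, shows that $s\le2$ is necessary. If $pq\le4$ or
$q\ge p$, these two conditions imply the third.
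\end{proof}

\begin{proof}[Proof of Theorem~\ref{symm}]
For later use we prove a little more. Let $z_1,\dots,z_N$ be the zeros of $f$ in
$\Omega$, repeated according to multiplicity, and fix $0\le j\le N$. We construct $F$
so that its zeros are $-|z_1|,\dots,-|z_j|$ and at most one other point. The theorem
is the case $j=0$.

Let $u_1$ and $u_3$ be the values of $\log|f|$ on the boundary circles. Then
$$\log|f(re^{i\theta})|=(K_1^r*u_1+K_3^r*u_3)(\theta)-\sum_{k=1}^NG(re^{i\theta},z_k).$$
Choose $x$ so that $\tau(x)$ is the fractional part of $\sum_{k>j}\tau(z_k)$, and put
\begin{align*}
v(re^{i\theta})={}&(K_1^r*u_1^\#+K_3^r*u_3^\#)(\theta)\\
&-\sum_{k=1}^jG(re^{i\theta},-|z_k|)-G(re^{i\theta},-x).
\end{align*}
The last term is omitted if the fractional part is $0$.

For $r>|\zeta|$, the mean of $G(\cdot,\zeta)$ over $|z|=r$ is $\tau(\zeta)\log(r_3/r)$.
Rearrangement does not change the means of $u_1$ and $u_3$. Hence, for $r$ near $r_3$,
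the circle means of $v$ and $\log|f|$ are linear in $\log r$, with slopes that differ
by an integer. The slope for $\log|f|$ is a winding number. It follows that all
periods of the harmonic conjugate of $v$ lie in $2\pi\Z$, so $v=\log|F|$ for a
single-valued analytic $F$. This function is bounded and has the required zeros and
boundary modulus.

Fix $r$ and a set $E$ with $0<|E|=2\gamma<2\pi$. The function
$G(re^{i\theta},-|z_k|)$ is the rearrangement of $G(re^{i\theta},z_k)$ that is even and
nondecreasing on $[0,\pi]$. Therefore
$$\int_EG(re^{i\theta},z_k)\,d\theta\ge\Gamma(\tau(z_k)).$$
By (R2) and Lemma~\ref{green},
$$\int_E\log|f(re^{i\theta})|\,d\theta\le\int_{-\gamma}^\gamma v(re^{i\theta})\,d\theta.$$
The function $v(re^{i\theta})$ is symmetric decreasing by (R1). An application of (R3)
with $\Phi(u)=e^{pu}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{const}]
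By passing to the Fej\'er means of the Laurent series, we see that it is enough to
verify \eqref{three} for Laurent polynomials. Apply Lemma~\ref{compare} at the points
$\log r_1^2$ and $\log r_3^2$. Since $\ell$ agrees with $m$ at these points and
dominates it between them, we obtain
\begin{equation}\label{gridbound}
C_p\le\sup_{a\in E}\chi(2a)
\end{equation}
for every grid $E$. Monomials give $C_p\ge\chi(kp)$. Taking $E=\lambda\Z$ proves (a).

Now let $p>2$. The function $\log\chi$ is strictly concave. Suppose that
$\chi(kp)\ge\chi(kp\pm2)$. As $\lambda>1$, there is a grid in which the neighbors of
$k\lambda$ are $k\lambda\pm1$. For this grid \eqref{gridbound} gives $C_p\le\chi(kp)$.
Conversely, for small $\varepsilon>0$ the functions
$f=z^k(1+\varepsilon z^{\pm1})^{2/p}$ satisfy
$$M_p(f,r)=r^{kp}+\varepsilon^2r^{kp\pm2}.$$
So $C_p>\chi(kp)$ if one of the numbers $\chi(kp\pm2)$ exceeds $\chi(kp)$. If
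$w_1(r_2^p-r_1^p)=w_3(r_3^p-r_2^p)$, then $\chi(0)=\chi(p)$, and strict concavity shows
that this happens for every $k$. This proves (b).

We turn to (c). By (b), the maximum of $\chi(2k)$ is not attained at an even $k$. By
strict concavity it is attained at a single odd integer $n$. For $C$ in the stated
interval put
$$L_k=C(w_1r_1^{2k}+w_3r_3^{2k})-r_2^{2k},\qquad S_C(x)=\sum_{k\in\Z}\frac{x^{k-n}}{L_k}.$$
Then $L_n<0$, and $L_k>0$ for $k\ne n$. The series converges for $r_1^2<|x|<r_3^2$. On
the interval $(r_1^2,r_3^2)$ it has positive second derivative in $\log x$ and tends to
$+\infty$ at both ends. Every term is strictly decreasing in $C$, and the minimum of
$S_C$ passes continuously from $+\infty$ to $-\infty$ as $C$ crosses its interval. So
there is exactly one $C$ for which the minimum is $0$. Fix this $C$, and let the minimum
be attained at $x=r_0^2$.

For $h=\sum c_kz^k\in H^\infty(\Omega)$ put
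$$Q(h)=C\bigl[w_1M_2(h,r_1)+w_3M_2(h,r_3)\bigr]-M_2(h,r_2)=\sum L_k|c_k|^2.$$
The Cauchy--Schwarz inequality and $S_C(r_0^2)=0$ give, for $|z|=r_0$,
\begin{equation}\label{cs}
\Bigl|\sum_{k\ne n}c_kz^k\Bigr|^2\le\frac{r_0^{2n}}{|L_n|}\sum_{k\ne n}L_k|c_k|^2
=|c_nz^n|^2+\frac{r_0^{2n}}{|L_n|}\,Q(h).
\end{equation}
If $Q(h)<0$, it follows that $h$ has the odd winding number $n$ on $|z|=r_0$. This is
impossible for $h=f^2$. Hence $C_4\le C$.

For the reverse inequality, consider
$$g(z)=\sum_{k\in\Z}\frac{(-r_0z)^k}{L_k}=(-r_0z)^nS_C(-r_0z).$$
This function is analytic on $\overline\Omega$, has a double zero at $-r_0$, and
satisfies $Q(g)=r_0^{2n}S_C(r_0^2)=0$. It suffices to show that $g$ is the square of an
analytic function in $\Omega$.

Apply the construction in the proof of Theorem~\ref{symm} to $g$, with $j=1$ and
$z_1=-r_0$. We obtain $F\not\equiv0$ with at most two zeros in $\Omega$ such that
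$F(-r_0)=0$ and $Q(F)\le Q(g)=0$. Evaluate \eqref{cs} for $h=F$ at $z=-r_0$. It gives
$Q(F)\ge0$, so equality holds in the Cauchy--Schwarz inequality. Together with
$F(-r_0)=0$, this forces $F$ to be a constant multiple of $g$. Thus $g$ has no zeros in
$\Omega$ other than its double zero.

It remains to check the parity of the winding number. On $|x|=r_0^2$ we have
$\re S_C(x)\le S_C(r_0^2)=0$, so $S_C-\varepsilon$ has winding number $0$ on that circle
for $\varepsilon>0$. For small $\varepsilon$, the double zero of $S_C$ splits into two
real zeros of $S_C-\varepsilon$, one on each side of $r_0^2$. Hence $S_C$ has winding
number $-1$ on slightly smaller circles. So $g$ has the even winding number $n-1$ on
circles slightly smaller than $|z|=r_0$. Therefore $g=f^2$ with $f\in H^\infty(\Omega)$,
and $C_4=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{area}]
Let $t_0=\log c^2\ge-\infty$ and $w(t)=e^t\omega(e^{t/2})$. For a positive function
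$\ell$ write
$$h_\ell(t)=\int_{t_0}^t\ell(u)w(u)\,du,\qquad\varphi(t)=\int_{t_0}^tw(u)\,du,\qquad
\Delta_\ell=\Bigl(\log\frac{h_\ell}\varphi\Bigr)''.$$
Then $M_{p,\omega}(f,e^{t/2})=h_m/\varphi$. Necessity is trivial in (a) and (b). In both
cases the hypothesis provides a grid $E$ such that $\Delta_\ell\ge0$ for $\ell=e^{at}$
whenever $a\in E$ and $a\ge0$. In (a) we take $E=\lambda\Z$, and in (b) any grid will do.

Suppose $f$ is not constant, and fix $t$. Let $\ell=Ae^{at}+Be^{bt}$ be the tangent
function at $t$ given by Lemma~\ref{compare}, with $a\ge0$. For positive functions
$F_1$ and $F_2$ we have
\begin{align*}
\bigl(\log(F_1+F_2)\bigr)''={}&\frac{F_1(\log F_1)''+F_2(\log F_2)''}{F_1+F_2}\\
&+\frac{F_1F_2}{(F_1+F_2)^2}\Bigl(\frac{F_1'}{F_1}-\frac{F_2'}{F_2}\Bigr)^2.
\end{align*}
It follows that $\Delta_\ell(t)\ge0$. The inequality is strict if $AB>0$, because the
logarithmic derivative of $h_{e^{at}}$, which equals
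$w(t)\big/\int_{t_0}^te^{a(u-t)}w(u)\,du$, is strictly increasing in $a$.

Consider the concave quadratic polynomial
$$P(\xi)=(mw)'\xi-(mw)^2\xi^2-(\log\varphi)'',$$
whose coefficients are evaluated at $t$. Since $\ell$ and $m$ agree to first order at $t$,
$$P(1/h_m)=\Delta_m,\qquad P(1/h_\ell)=\Delta_\ell\ge0,\qquad
P\bigl(1/(m\varphi)\bigr)=yw/\varphi>0.$$
We have $h_\ell\le h_m<m\varphi$, because $\ell\le m$ and $m$ is strictly increasing. By
concavity, $\Delta_m(t)\ge0$. This proves (a) and (b).

If $\Delta_m(t)=0$, then $h_m=h_\ell$ and $\Delta_\ell=0$ at $t$. So $m=\ell$ on
$(t_0,t)$ and $AB=0$, which gives $y'=0$ on that interval. By \eqref{forms}, $\rho$ and
$\phi'$ are then constant on some circle, and $f$ is a multiple of a monomial.

To prove (c), let $p>2$, $c=0$, $R=1$, and
$$\omega(r)=r^{p-2}(1-r^p)^{-3}.$$
With $X=r^p$, the function $M_{p,\omega}(z^k,r)$ is the mean of $u^k$ over $(0,X)$ with
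respect to $(1-u)^{-3}du$. It is logarithmically convex by the theorem of Wang and Zhu
\cite{WZ}, applied to $z^k$ with exponent $2$ and weight $(1-|z|^2)^{-3}$.

Now take $f=(1+z)^{2/p}$. Then $M_p(f,r)=1+X^\gamma$ with $\gamma=2/p<1$. Put $v=1-X$.
Expanding $u^\gamma$ about $u=1$ and integrating, we find that
$$M_{p,\omega}(f,r)=1+\frac{1-2\gamma v+\gamma(1-\gamma)v^2\log v+v^2H(v)}{1-v^2},$$
where $H$ is analytic near $0$. As $X\to1$, this function tends to $2$, its first
derivative stays bounded, and its second derivative tends to $-\infty$. So it is not
logarithmically convex.
\end{proof}

\section{Further results and remarks}

In the disk, the argument principle rules out the functions used to prove sharpness
in Theorem~\ref{local} when $p$ is near $4$. This gives the following supplement to
Theorem~\ref{power}.

\begin{thm}\label{disk}
If $0<p\le4.05$, then $M_p(f,r)^{1/p}$ is convex in $r$ for every $f$ analytic in $\D$.
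If $p\ge5.57$, this fails for some $f$.
\end{thm}

\begin{proof}
By \eqref{crit}, convexity means that $y'\ge y/2-y^2/p$. Let $4<p\le4.05$, and suppose
that this fails on a circle without zeros. We may assume that it is the unit circle
and that $m=1$ there.

We must have $0<y<\lambda$. If $d=\min(y,\lambda-y)\le1/2$, then
$y/2-y^2/p\le d/2\le\Psi(d)$, contrary to \eqref{main}. So $d>1/2$, and
$$\frac14\le y'<\frac y2-\frac{y^2}{4.05}.$$
This forces $0.9<y<1.125$. The function $y/2-y^2/4.05+(y-1)^2$ is convex, so evaluation
at the endpoints gives
$$y'+(y-1)^2<\frac14+\frac1{64}.$$

Write $f=BF$, where $B$ is a finite Blaschke product with zeros $z_j$ and $F$ has no zeros
in $\overline\D$. Put $g=F^\lambda$, and write $g=\rho e^{i\psi}$ on the circle. Let
$$P_j=\frac{1-|z_j|^2}{|1-\bar z_jz|^2},\qquad P=\sum P_j,\qquad
a_1=\av{\rho^2P},\qquad a_2=\av{\rho^2P^2}\ge a_1^2.$$
Then $\phi'=\psi'+\lambda P$. The analytic function
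$H_j=\sqrt{1-|z_j|^2}\,g/(1-\bar z_jz)$ satisfies
$$0\le\av{\re(zH_j'\overline{H_j})}=\av{\rho^2P_j\Bigl(\psi'+\frac{P_j-1}2\Bigr)}.$$
Summing over $j$, we get $2\av{\rho^2P\psi'}\ge a_1-a_2$. Now define
$$q(\mu)=\av{\rho'^2+\rho^2(\psi'+\mu P-1)^2}.$$
Then $q(\lambda)=y'+(y-1)^2$ and
$$q(\lambda)-q(2)\ge(\lambda-2)\bigl[(\lambda+1)a_2-a_1\bigr]
\ge-\frac{\lambda-2}{4(\lambda+1)}\ge-\frac1{480}.$$
Hence $q(2)<0.27$. If $B^2g=\sum_{k\ge0}c_kz^k$, then $\sum|c_k|^2=1$ and
$q(2)=\sum(k-1)^2|c_k|^2$. Therefore
$$\Bigl(\sum_{k\ne1}|c_k|\Bigr)^2\le\Bigl(1+\frac{\pi^2}6\Bigr)q(2)<0.72<1-q(2)\le|c_1|^2.$$
By Rouch\'e's theorem, $B^2g$ has exactly one zero in $\D$. This is a contradiction,
because all its zeros have even order.

For the second assertion take $f=g^{2/p}$, where
$$g(z)=(1+z)^{7/4}\exp\Bigl(-\frac5{56}\,\frac{1-z}{1+z}\Bigr).$$
Both $g$ and $g'$ belong to $H^2$, so the limits of $y$ and $y'$ as $r\to1$ are given by
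\eqref{forms} with
$$\rho=\Bigl(2\cos\frac\theta2\Bigr)^{7/4},\qquad
\phi'=\frac78+\frac5{112}\sec^2\frac\theta2,\qquad|\theta|<\pi.$$
With respect to $\rho^2d\theta$, the means of $\sec^2(\theta/2)$ and $\sec^4(\theta/2)$ are
$7/5$ and $21/5$. It follows that
$$y\to\frac{15}{16},\qquad y'\to\frac{49}{160}+\frac1{224}=\frac{87}{280}.$$
Thus $y'<y/2-y^2/p$ near $r=1$ as soon as $p>5.562$.
\end{proof}

Wang and Zhu \cite{WZ} proved that the area integral means of monomials with weight
$(1-|z|^2)^\alpha$ are logarithmically convex for $-2\le\alpha\le0$ and all $p$. Combined
with Theorem~\ref{area}(b), this gives a short proof of the main theorem of \cite{WXZ}.
The last assertion of Theorem~\ref{area} also confirms the expectation expressed in
\cite{WXZ} that, for $\alpha=0$, equality occurs only for monomials.

Parts (a) and (b) of Theorem~\ref{area} hold for volume means over balls and spherical
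shells in $\C^n$, with $z_1$ in place of $z$. Indeed, the volume mean of $f$ with a radial
weight $\omega$ is the average, over unit vectors $\xi$, of the area means of the slices
$\zeta\mapsto f(\zeta\xi)$ with weight $r^{2n-2}\omega(r)$. An average of logarithmically
convex functions is logarithmically convex.

Finally, Lemma~\ref{compare} gives sharp growth estimates in radially weighted Bergman and
Fock spaces when $0<p\le2$. At any given radius, $M_p(f,\cdot)$ is touched from below by a
positive combination of the means of two monomials. Hence the supremum of
$M_p(f,r)/\|f\|^p$ is the same as its supremum over monomials. For example,
$$M_p(f,r)\le\max_{k\ge0}\Bigl[\Bigl(1+\frac{kp}2\Bigr)r^{kp}\Bigr]\cdot
\frac1\pi\int_\D|f|^p\,dA,\qquad0<r<1,\quad0<p\le2,$$
and for each $r$ equality holds for some monomial.

\end{document}
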